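\documentclass[11pt, a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator*{\argmin}{argmin}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Assumption}{Assumption}[section]
\numberwithin{equation}{section}

\def \endproof
{{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\begin{document}
\title{Regularization and the small-ball method: a short proof of complexity dependent error rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
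Lecu\'e and Mendelson showed that, under a small-ball condition on a convex class $F$, the $L_2$ error of
$$
\hat f \in\argmin_{f\in F}\Big(\frac{1}{N}\sum_{i=1}^N\big(Y_i-f(X_i)\big)^2+\lambda \Psi(f)\Big)
$$
is controlled by $\Psi(f^*)$, where $f^*$ is the best approximation of $Y$ in $F$. We give a short, self-contained proof of their theorem.

Their condition on $\lambda$ is phrased through local oscillations of a multiplier process. We observe that it forces the penalty to dominate the noise on the whole of $F$. The theorem then follows by comparing $\hat f$ with $f^*$ once and applying the standard small-ball estimate. The argument improves the constants and does not use the convexity of $\Psi$.
\end{abstract}

\section{Introduction}
Let $(X,Y)$ be a random pair, where $X$ has law $\mu$ and $Y$ is square integrable, and let $F\subset L_2(\mu)$ be closed and convex. From $N$ independent copies $(X_i,Y_i)_{i=1}^N$ of $(X,Y)$, a learner tries to locate
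$$
f^*=\argmin_{f\in F}\E(Y-f(X))^2 .
$$
When $F$ is large, it is customary to charge each candidate a penalty $\Psi(f)$, with $\Psi$ defined on a linear space $E$ such that $F\subset E\subset L_2(\mu)$.

\begin{Definition}
Write $P_N$ for the empirical mean. A regularized empirical risk minimizer (RERM) with parameter $\lambda>0$ is any
$$
\hat f\in\argmin_{f\in F}\big(P_N(Y-f(X))^2+\lambda\Psi(f)\big).
$$
\end{Definition}

\begin{Assumption}\label{ass:psi}
The function $\Psi:E\to[0,\infty)$ is even, and there is $\eta\geq1$ such that for all $f,h\in E$ and $0\leq t\leq 1$,
$$
\Psi(f+h)\leq\eta\big(\Psi(f)+\Psi(h)\big)\qquad\text{and}\qquad \Psi(th)\leq t\Psi(h).
$$
\end{Assumption}

The main theorem of Lecu\'e and Mendelson \cite{LM2} bounds $\|\hat f-f^*\|_{L_2}$ in terms of $\Psi(f^*)$, for a choice of $\lambda$ that does not involve $\Psi(f^*)$. The purpose of this note is to simplify its proof. Assumption~\ref{ass:psi} is the one made in \cite{LM2}, with the convexity of $\Psi$ left out.

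\subsection{Global vs.\ local}
Put $\xi=Y-f^*(X)$ and $\hat h=\hat f-f^*$. Comparing the penalized losses of $\hat f$ and $f^*$ and expanding the square gives the \emph{basic inequality}
\begin{equation}\label{eq:basic}
P_N\hat h^2+\lambda\Psi(\hat f)\leq 2P_N\xi\hat h+\lambda\Psi(f^*).
\end{equation}

For the LASSO, the textbook use of \eqref{eq:basic} is \emph{global}. One takes $\lambda$ larger than a multiple of $\|N^{-1}\sum_i\xi_iX_i\|_\infty$, so that the penalty absorbs the noise term $P_N\xi h$ for every $h$. The result is the `slow rate' $P_N\hat h^2\lesssim\lambda\Psi(f^*)$; see \cite[Chapter 6]{BvdG}, and \cite{LYG,ZL} for more general penalties.

The condition on $\lambda$ in \cite{LM2} looks weaker, because it is \emph{local}: it controls the noise only on intersections of a $\Psi$-ball and an $L_2$-ball around $f^*$, one intersection at a time. The proof in \cite{LM2}, modelled on \cite{LM1}, is local as well. It imports estimates on the quadratic and multiplier processes from \cite{Men}, and uses them to show that the penalized excess loss is positive on each of two parts of a $\Psi$-sphere. It then carries this information outwards along rays, and finally studies the inside of the sphere. The case $\Psi(f^*)=0$ is treated separately.

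Later work has streamlined the passage along rays, notably the homogeneity lemma in Lerasle's notes \cite[Lemma 60]{Ler} and Chinot's complexity dependent bounds for Lipschitz losses \cite{Chi}. These arguments keep the reduction to the boundary of a neighbourhood of $f^*$, and \cite{Chi} keeps the division of that boundary into two parts. One may ask whether the local analysis is needed at all.

\begin{Question}\label{qu}
Does the local condition on $\lambda$ from \cite{LM2} imply the global one?
\end{Question}

We will see that it does.

\subsection{The small-ball method}
To pass from $P_N\hat h^2$ to $\|\hat h\|_{L_2}^2$ one uses the following condition from \cite{KM,Men}.

\begin{Assumption}\label{ass:sb}
There are $\kappa>0$ and $0<\eps\leq1$ such that $Pr(|f-g|\geq\kappa\|f-g\|_{L_2})\geq\eps$ whenever $f,g\in F$.
\end{Assumption}

Let us move $f^*$ to the origin and write
$$
H=F-f^*,\qquad H_\rho=\{h\in H:\Psi(h)\leq\rho\},\qquad H_{\rho,s}=\{h\in H_\rho:\|h\|_{L_2}\leq s\}.
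$$
The convexity of $F$ will be used in two ways. First, together with Assumption~\ref{ass:psi}, it gives
\begin{equation}\label{eq:star}
h\in H_\rho,\ \ 0<t\leq1\quad\Longrightarrow\quad th\in H_{t\rho}\subset H_\rho .
\end{equation}
Second, for $h\in H$ the function $t\mapsto\E(\xi-th(X))^2$ attains its minimum over $[0,1]$ at $0$, and so
\begin{equation}\label{eq:sign}
\E\,\xi h(X)\leq0\qquad\text{for every }h\in H.
\end{equation}

The parameters below are those of \cite{LM2}, in the present notation. Fix $0<\delta<1$, set $\beta=\kappa^2\eps/80$, and let $(\sigma_i)_{i=1}^N$ be independent uniform signs, independent of the sample.

\begin{Definition}\label{def:r}
For $\rho\geq0$, let
\begin{align*}
r_Q(\rho)&=\inf\Big\{s>0:\ \E\sup_{h\in H_{\rho,s}}\Big|\frac1N\sum_{i=1}^N\sigma_ih(X_i)\Big|\leq\frac{\kappa\eps}{32}\,s\Big\},\\
r_M(\rho)&=\inf\Big\{s>0:\ Pr\Big(\sup_{h\in H_{\rho,s}}\Big|\sum_{i=1}^N\sigma_i\xi_ih(X_i)\Big|>\beta Ns^2\Big)\leq\frac\delta4\Big\},
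\end{align*}
and let $r(\cdot)$ be any function with $r(\rho)\geq\max\{r_Q(\rho),r_M(\rho)\}$ for all $\rho\geq0$.
\end{Definition}

\subsection{The main result}
\begin{Definition}\label{def:lambda}
For $\rho,\tau>0$, set
\begin{align*}
\cO(\rho)&=\sup_{h\in H_{\rho,r(\rho)}}\big|P_N\xi h-\E\,\xi h(X)\big|,\\
\gamma_\cO(\rho,\tau,\delta)&=\inf\big\{x>0:Pr(\cO(\rho)\leq\tau x)\geq1-\delta\big\},
\end{align*}
and let $\lambda_0(\delta,\tau)$ be the supremum of $\gamma_\cO(\rho,\tau,\delta)/\rho$ over $\rho>0$ and $f^*\in F$.
\end{Definition}

All we need from this definition is that if $\lambda>\lambda_0(\delta,\tau)$, then $\lambda>0$ and
\begin{equation}\label{eq:local}
Pr\big(\cO(\rho)>\tau\lambda\rho\big)\leq\delta\qquad\text{for every }\rho>0.
\end{equation}

Here is the result of Lecu\'e and Mendelson.

\begin{Theorem}[{\cite[Theorem 1.9]{LM2}}]\label{thm:LM}
Let Assumptions \ref{ass:psi} and \ref{ass:sb} hold, with $\Psi$ convex, and suppose that $r(\rho)\to0$ as $\rho\to0$. If $\lambda>\lambda_0(\delta,3/(80\eta^3))$, then with probability at least $1-2\delta-2\exp(-N\eps^2/2)$,
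$$
\|\hat f-f^*\|_{L_2}^2\leq\max\Big\{r^2\big(10\eta\Psi(f^*)\big),\ \frac{32}{\kappa^2\eps}\lambda\Psi(f^*)\Big\}.
$$
\end{Theorem}

Our argument yields a little more.

\begin{Theorem}\label{thm:main}
Let Assumptions \ref{ass:psi} and \ref{ass:sb} hold. If $\lambda>\lambda_0(\delta,1/(4\eta))$, then with probability at least $1-\delta-\exp(-N\eps^2/2)$,
$$
\|\hat f-f^*\|_{L_2}^2\leq\max\Big\{r_Q^2\big(4\eta\Psi(f^*)\big),\ \frac{4}{\kappa^2\eps}\lambda\Psi(f^*)\Big\}.
$$
\end{Theorem}

Theorem~\ref{thm:main} contains Theorem~\ref{thm:LM}. Indeed, $\lambda_0(\delta,\tau)$ is non-increasing in $\tau$ and $3/(80\eta^3)\leq1/(4\eta)$, while $r_Q$ is non-decreasing and is bounded by $r$.

\vskip0.3cm
A final word on conventions. As is implicit in Definitions~\ref{def:r} and~\ref{def:lambda}, suprema of random processes are taken to be measurable. We write $\xi_i=Y_i-f^*(X_i)$, so that $P_N\xi h=N^{-1}\sum_i\xi_ih(X_i)$. Numbered statements of \cite{LM2} refer to the arXiv version of August 2016.

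\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
The theorem rests on two lemmas. The first answers Question~\ref{qu}, and to our knowledge it is new.

\begin{Lemma}\label{lem:noise}
If $\lambda>\lambda_0(\delta,\tau)$, then with probability at least $1-\delta$,
$$
P_N\xi h\leq\tau\lambda\Psi(h)\qquad\text{for every }h\in H.
$$
\end{Lemma}

The second is the small-ball estimate of \cite{KM,Men}. We reprove it below with the familiar device of truncating the square (cf.\ \cite[Chapter 14]{Wai}).

\begin{Lemma}\label{lem:quad}
Let $\rho\geq0$. With probability at least $1-\exp(-N\eps^2/2)$,
$$
P_Nh^2\geq\tfrac38\kappa^2\eps\|h\|_{L_2}^2\qquad\text{for every }h\in H_\rho\text{ with }\|h\|_{L_2}>r_Q(\rho).
$$
\end{Lemma}

\noindent{\bf Proof of Theorem \ref{thm:main}.}
Take $\tau=1/(4\eta)$ and $\rho=4\eta\Psi(f^*)$, and consider a sample for which both lemmas hold. Since $\Psi(\hat h)\leq\eta(\Psi(\hat f)+\Psi(f^*))$, Lemma~\ref{lem:noise} gives $2P_N\xi\hat h\leq\frac\lambda2(\Psi(\hat f)+\Psi(f^*))$, and \eqref{eq:basic} becomes
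$$
P_N\hat h^2+\tfrac12\lambda\Psi(\hat f)\leq\tfrac32\lambda\Psi(f^*).
$$
In particular $\Psi(\hat f)\leq3\Psi(f^*)$, and therefore $\hat h\in H_\rho$. By Lemma~\ref{lem:quad}, either $\|\hat h\|_{L_2}\leq r_Q(\rho)$, or $\frac38\kappa^2\eps\|\hat h\|_{L_2}^2\leq P_N\hat h^2\leq\frac32\lambda\Psi(f^*)$.
\endproof

\vskip0.3cm
The idea behind Lemma~\ref{lem:noise} is that as $\rho\to0$, the noise is controlled up to an $L_2$ radius of order $\sqrt\rho$, whereas shrinking a fixed function into $H_\rho$ reduces its norm to order $\rho$. Thus the $L_2$ localization eventually excludes nothing.

\vskip0.3cm
\noindent{\bf Proof of Lemma \ref{lem:noise}.}
Put $a=\tau\lambda$. For $\rho>0$, define $s_\rho>0$ by $\beta Ns_\rho^2=a\rho$, and let
$$
\cB_\rho=\big\{P_N\xi h>a\rho\ \text{ for some }h\in H_{\rho,s_\rho}\big\}.
$$

\noindent{\bf Step 1: $Pr(\cB_\rho)\leq\delta$ for every $\rho>0$.}
If $s_\rho\leq r(\rho)$, then $\cB_\rho\subset\{\cO(\rho)>a\rho\}$ by \eqref{eq:sign}, and the claim is \eqref{eq:local}.

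Otherwise $s_\rho>r_M(\rho)$, so there is $0<s<s_\rho$ for which the event
$$
\cC=\Big\{\sup_{g\in H_{\rho,s}}\Big|\sum_{i=1}^N\sigma_i\xi_ig(X_i)\Big|>\beta Ns^2\Big\}
$$
has probability at most $\delta/4$. Fix a sample in $\cB_\rho$ and a corresponding $h$. By \eqref{eq:star}, $g=(s/s_\rho)h$ belongs to $H_{\rho,s}$, and $P_N\xi g>(s/s_\rho)a\rho>\beta Ns^2$. Hence $\xi_jg(X_j)>\beta Ns^2$ for some $j$. Whatever the other signs are, one of the two values of $\sigma_j$ makes $|\sum_i\sigma_i\xi_ig(X_i)|\geq\xi_jg(X_j)$ (this is the reflection behind L\'evy's inequalities \cite[Chapter 2]{LT}). So, given the sample, $\cC$ has probability at least $1/2$, and $Pr(\cB_\rho)\leq2Pr(\cC)\leq\delta/2$.

\vskip0.2cm
\noindent{\bf Step 2: letting $\rho\to0$.}
Consider a sample for which $P_N\xi h>a\Psi(h)$ for some $h\in H$, and choose $R>\Psi(h)$ with $P_N\xi h>aR$. For $0<\rho\leq R$, the function $g=(\rho/R)h$ belongs to $H_\rho$ by \eqref{eq:star}, and $P_N\xi g>a\rho$. Moreover, $\|g\|_{L_2}$ is proportional to $\rho$ and $s_\rho$ to $\sqrt\rho$, so $\|g\|_{L_2}\leq s_\rho$ once $\rho$ is small. The sample therefore belongs to $\cB_{1/n}$ for all large $n$. By Fatou's lemma and Step 1, $Pr(\liminf_n\cB_{1/n})\leq\delta$.
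\endproof

\vskip0.3cm
For Lemma~\ref{lem:quad} we use the following textbook facts. Let $\varphi:\R\to[0,1]$ be $L$-Lipschitz with $\varphi(0)=0$, let $S\subset L_2(\mu)$ be nonempty, and put $Z=\sup_{h\in S}(\E\varphi(h(X))-P_N\varphi(h))$. Then, for every $t>0$,
\begin{equation}\label{eq:tools}
\E Z\leq2L\,\E\sup_{h\in S}\frac1N\sum_{i=1}^N\sigma_ih(X_i)
\qquad\text{and}\qquad
Pr(Z>\E Z+t)\leq\exp(-2Nt^2).
\end{equation}
The first inequality is symmetrization followed by contraction \cite[Lemmas 26.2 and 26.9]{SB}. The second is the bounded differences inequality \cite[Theorem 6.2]{BLM}, since changing one $X_i$ moves $Z$ by at most $1/N$.

\vskip0.3cm
\noindent{\bf Proof of Lemma \ref{lem:quad}.}
We may assume that $r_Q(\rho)<\infty$. Let $s>0$ satisfy the inequality in the definition of $r_Q(\rho)$, and set
$$
S=\{h\in H_\rho:\|h\|_{L_2}=s\},\qquad\varphi(u)=\min\{u^2/(\kappa s)^2,1\}.
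$$
Suppose that $S$ is nonempty. The function $\varphi$ is $2/(\kappa s)$-Lipschitz, so \eqref{eq:tools} gives $\E Z\leq\eps/8$, and then $Z\leq5\eps/8$ with probability at least $1-\exp(-N\eps^2/2)$. By Assumption~\ref{ass:sb}, $\E\varphi(h(X))\geq\eps$ for $h\in S$. On that event, therefore,
$$
P_Nh^2\geq(\kappa s)^2P_N\varphi(h)\geq\tfrac38\kappa^2\eps\|h\|_{L_2}^2\qquad\text{for every }h\in S.
$$
By \eqref{eq:star}, any $h\in H_\rho$ with $\|h\|_{L_2}\geq s$ is a multiple of an element of $S$. Hence the event $\cA_s$ on which $P_Nh^2\geq\frac38\kappa^2\eps\|h\|_{L_2}^2$ for all such $h$ has probability at least $1-\exp(-N\eps^2/2)$, and this is trivially true if $S$ is empty. The events $\cA_s$ shrink as $s$ decreases, so it remains to intersect them along a non-increasing sequence of such radii that converges to $r_Q(\rho)$.
\endproof

\section{Conclusions}
The proof is complete at this point. We close with three comments on it.

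\begin{enumerate}
\item \emph{For norms, the local and global conditions coincide.} Let $F=E$ and let $\Psi$ be a norm. Then $\E\,\xi h(X)=0$ on $H$, and $W=\sup\{P_N\xi h:\Psi(h)\leq1\}$ is the dual norm of the noise. The proof of Lemma~\ref{lem:noise} uses only \eqref{eq:local}, so it bounds the $(1-\delta)$-quantile of $W$ by $\tau\sup_{\rho>0}\gamma_\cO(\rho,\tau,\delta)/\rho$. The reverse bound holds because $\cO(\rho)\leq\rho W$. Thus, for a given target, the calibration of \cite{LM2} is exactly the classical one.

\item \emph{The penalty need not be convex.} No reduction to a $\Psi$-sphere is made, so neither convexity nor continuity along rays is needed. Theorem~\ref{thm:main} therefore applies as it stands to the $\ell_p$ and $S_p$ quasi-norms for $p<1$ and to the weak-$\ell_p$ quasi-norms, which appear among the examples in \cite{LM2}. It also covers $\Psi(f^*)=0$ with no separate argument.

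\item \emph{The multiplier process is never symmetrized.} The original proof relies on \cite[Theorem 1.6]{LM2}, which bounds the centered multiplier process by the symmetrized fixed point $r_M$. As formulated there, that bound needs an extra hypothesis, such as the variance condition that usually accompanies symmetrization in probability.

To see this, let $F$ consist of the constant functions, so that $\kappa=\eps=1$, and take $\delta=1/2$ and $p=1/(16N)$. Let $Y=1-1/p$ with probability $p$, and $Y=1$ otherwise. Then $f^*=0$, and with probability at least $15/16$ every $\xi_i$ equals $1$. Since $Pr(|\sum_i\sigma_i|>4\sqrt N)\leq1/16$, the fixed point $r_M$ of $F$ is at most $320/\sqrt N$. For large $N$ and $f\equiv1$, the quoted bound would give $|P_N\xi-\E\xi|\leq1/64$ with probability close to $1/2$ or more. However, $P_N\xi-\E\xi=1$ with probability at least $15/16$.

The argument of Section~\ref{sec:proof} avoids this step, and so establishes Theorem~\ref{thm:LM} in its stated generality, with no extra hypothesis.
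\end{enumerate}

\end{document}
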